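\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\ba}{\backslash}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sd}{\bigtriangleup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the irreducibility of the Tutte polynomial of an embedded graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellis-Monaghan, Goodall, Moffatt, Noble and Vena showed that the Tutte polynomial of an even delta-matroid is irreducible exactly when the delta-matroid is connected, and deduced the corresponding result for graphs embedded in orientable surfaces. We give a short proof. After a change of variables the polynomial satisfies Eisenstein's criterion, whose hypotheses we check directly from the symmetric exchange axiom.

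\smallskip
\noindent
\textbf{Mathematics Subject Classifications:} 05C31, 05B35

\smallskip
\noindent
\textbf{Keywords:} delta-matroid, Eisenstein's criterion, interlace polynomial, irreducible, ribbon graph, Tutte polynomial
\end{abstract}

\section{Introduction}

A graph or matroid with edge set $E$ and rank function $r$ has \emph{Tutte polynomial}
\begin{equation}\label{tsum}
\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}(y-1)^{|A|-r(A)}.
\end{equation}
This polynomial is multiplicative over direct sums. Merino, de~Mier and Noy~\cite{Merino}, settling a conjecture of Brylawski, showed that it factors for no other reason: for a connected matroid it is irreducible.

Now let $\bG=(V,E)$ be a graph cellularly embedded in a closed surface, and let $\gamma(A)$ be the Euler genus of a neighbourhood of the subgraph $(V,A)$. Replacing $r$ by $r+\gamma/2$ in~\eqref{tsum} gives the \emph{ribbon graph polynomial} $R(\bG;x,y)$. Ellis-Monaghan, Goodall, Moffatt, Noble and Vena~\cite{EGMNV} determined when it factors.

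\begin{theorem}\label{main}
Let $\bG$ be a graph embedded in an orientable surface, with at least one edge and no isolated vertices. Then $R(\bG;x,y)$ is irreducible in $\mathbb{Z}[x,y]$, or in $\mathbb{C}[x,y]$, exactly when $\bG$ is connected and is not a join.
\end{theorem}

They obtained this from a more general statement about the Tutte polynomial $T(D;x,y)$ of a delta-matroid $D$.

\begin{theorem}\label{main2}
Let $D$ be an even delta-matroid with non-empty ground set. Then $T(D;x,y)$ is irreducible in $\mathbb{Z}[x,y]$, or in $\mathbb{C}[x,y]$, exactly when $D$ is connected.
\end{theorem}

We have made explicit the exclusion of degenerate cases: the polynomials equal $1$ when $E=\emptyset$, and isolated vertices do not affect $R(\bG;x,y)$.

\smallskip

The proof in~\cite{EGMNV} has two halves. The combinatorial half shows that the beta invariant, the coefficient of $x$ in $T(D;x,y)$, is non-zero when $D$ is connected and has at least two elements. Because $T(D;x,y)$ can have negative coefficients, this takes a recurrence with four types of element, a case analysis of the widths of minors, and an induction on signs. It also relies on a theorem of Bouchet~\cite{Bouchet:MM3}, from multimatroid theory, that one of $D\ba e$ and $D/e$ is connected. The algebraic half derives irreducibility from Brylawski's linear relations among the coefficients. Goodall, Jouve and Sereni~\cite[Theorem~2.6]{GJS} have since replaced the algebraic half by a comparison of degrees along the hyperbola $(x-1)(y-1)=1$, building on~\cite{BCCP}. They quote the combinatorial half from~\cite{EGMNV}.

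Our aim is to replace both halves. Write $d(A)$ for the distance from $A$ to the nearest feasible set. A change of variables turns $T(D;x,y)$ into
\[
P(u,v)=\sum_{A\subseteq E}u^{d(A)}v^{|A|},
\]
and we show that $P$, expanded in powers of $v-1$, is an Eisenstein polynomial at the prime $u+1$. The one hypothesis that is not immediate is that $(u+1)^2$ does not divide $P(u,1)$. But $P(u,1)$ has non-negative coefficients as a polynomial in $u+1$, so there are no signs to follow. To see that the linear coefficient is positive, we take a maximal restriction of $D$ with this property and observe that it is a direct summand. This removes the need for Bouchet's theorem.

The proof of Theorem~\ref{main2} thus uses nothing but the definitions and Eisenstein's criterion. Theorem~\ref{main} follows, as in~\cite{EGMNV}, by the standard translation between ribbon graphs and delta-matroids.

\begin{remark}
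Several ingredients are known, and are proved below only to keep the argument self-contained. The change of variables is from~\cite[Theorem~6.6]{CMNR}. The polynomial $P(x-1,1)$ is the interlace polynomial of $D$, whose invariance under twisting and recurrence are due to Brijder and Hoogeboom~\cite{BH}. Li and Xie~\cite[Section~3]{LX} relate its linear coefficient to the beta invariant, taking the non-vanishing from~\cite{EGMNV}. Comparing a beta invariant with that of a minor goes back to Crapo~\cite{Crapo}, and Lemma~\ref{lem:split} is a relative of the description of components by fundamental graphs (see~\cite{Bouchet:MM3} and~\cite[Lemma~2.4]{LX}).

For the interlace polynomial of a loopless graph, the analogue of Theorem~\ref{thm:linear} is in~\cite[Remark~20]{ABS}. Chen, Jin and Ma~\cite{CJM} combine it with a degree argument to prove that the two-variable interlace polynomial of a connected loopless graph is irreducible; that polynomial is a reparametrisation of $P$ for a binary even delta-matroid. As in~\cite{Merino,GJS,CJM}, the underlying obstruction here is that a factorisation would force a zero of order at least two. What we add is the use of Eisenstein's criterion and the direct proof of Theorem~\ref{thm:linear} for all even delta-matroids.
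\end{remark}

\section{Background and notation}

\subsection{Ribbon graphs}

We identify an embedded graph with its \emph{ribbon graph}, a regular neighbourhood divided into vertex discs and edge bands. A \emph{join} is formed from two disjoint ribbon graphs by merging a non-isolated vertex of one with a non-isolated vertex of the other, along boundary arcs that meet no edge. Let $\F(\bG)$ consist of the sets $F\subseteq E$ for which $(V,F)$ has exactly one boundary component in each component of $\bG$, and put $D(\bG)=(E,\F(\bG))$.

\subsection{Delta-matroids}

A \emph{delta-matroid} $D=(E,\F)$ consists of a finite set $E$ and a non-empty family $\F$ of subsets of $E$, called \emph{feasible sets}, that obeys the \emph{symmetric exchange axiom}:
\begin{quote}
if $F,F'\in\F$ and $e\in F\sd F'$, then $F\sd\{e,f\}\in\F$ for some $f\in F\sd F'$, possibly $f=e$.
\end{quote}
It is \emph{even} if $|F|$ has the same parity for all $F\in\F$. The \emph{direct sum} $D_1\oplus D_2$ of delta-matroids on disjoint sets has as feasible sets the unions of a feasible set of $D_1$ with one of $D_2$. We call $D$ \emph{connected} if it is not a direct sum of two delta-matroids with non-empty ground sets. The \emph{twist} of $D$ by $B\subseteq E$ is the delta-matroid $D*B=(E,\{F\sd B:F\in\F\})$. Twisting preserves evenness, and it preserves connectedness because it acts on each summand separately.

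An element $e$ is a \emph{loop} if it lies in no feasible set, and a \emph{coloop} if it lies in all of them. If it is neither, the \emph{deletion} $D\ba e$ and \emph{contraction} $D/e$ are the delta-matroids on $E-e$ with feasible sets $\{F\in\F:e\notin F\}$ and $\{F-e:e\in F\in\F\}$ respectively. For a loop or coloop, both have feasible sets $\{F-e:F\in\F\}$. The \emph{restriction} $D|A$ results from deleting the elements outside $A$. When $\emptyset\in\F$, the feasible sets of $D|A$ are just the members of $\F$ contained in $A$.

Let $\sigma(A)$ be the mean of the smallest and largest sizes of a feasible set of $D|A$. The \emph{Tutte polynomial} of $D$ is
\begin{equation}\label{edef}
T(D;x,y)=\sum_{A\subseteq E}(x-1)^{\sigma(E)-\sigma(A)}(y-1)^{|A|-\sigma(A)}.
\end{equation}

The following translation, taken from~\cite[Propositions~5.3 and~5.22, and Section~6]{CMNR}, is needed only to pass from Theorem~\ref{main2} to Theorem~\ref{main}.

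\begin{proposition}\label{prop:dict}
Let $\bG$ be a ribbon graph without isolated vertices. Then $D(\bG)$ is a delta-matroid, and $T(D(\bG);x,y)=R(\bG;x,y)$. It is even if and only if $\bG$ is orientable, and connected if and only if $\bG$ is neither a disjoint union nor a join.
\end{proposition}

\section{The Tutte polynomial and distance}

For $A\subseteq E$, define
\[
d(A)=d_D(A)=\min_{F\in\F}|A\sd F|,
\qquad
P(u,v)=\sum_{A\subseteq E}u^{d(A)}v^{|A|}.
\]

\begin{lemma}\label{lem:dist}
Let $D$ be a delta-matroid, $e\in E$ and $A\subseteq E-e$.
\begin{enumerate}
\item If $e$ is a loop, then $d(A)=d_{D\ba e}(A)$ and $d(A\cup e)=d_{D\ba e}(A)+1$. For a coloop these two values are interchanged.
\item Otherwise, $d(A)=d_{D\ba e}(A)$ and $d(A\cup e)=d_{D/e}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is immediate. For the second, it suffices to show that for any $B\subseteq E$, some feasible set nearest to $B$ agrees with $B$ at $e$. Suppose that a nearest feasible set $F$ does not. As $e$ is neither a loop nor a coloop, the exchange axiom gives a feasible set $F\sd\{e,f\}$. This set agrees with $B$ at $e$ and differs from $F$ in at most one other element, so it is no further from $B$.
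\end{proof}

By the lemma, deleting an element lowers the distances of all sets avoiding it by the same amount. Hence $d_{D|A}(\emptyset)-d_{D|A}(A)=d(\emptyset)-d(A)$. The smallest and largest feasible sets of $D|A$ have sizes $d_{D|A}(\emptyset)$ and $|A|-d_{D|A}(A)$, so
\begin{equation}\label{eq:sigma}
2\sigma(A)=|A|+d(\emptyset)-d(A).
\end{equation}

Now let $D$ be even. Then $d(A)\equiv|A|+d(\emptyset)\pmod 2$, and therefore
\begin{equation}\label{eq:parity}
P(-1,v)=\pm(v-1)^{|E|}.
\end{equation}
Adding an element to $A$ changes $d(A)$ by $\pm1$, and so increases $\sigma(A)$ by $0$ or~$1$. Since $\sigma(\emptyset)=0$, the exponents in~\eqref{edef} are indeed non-negative integers. Substituting~\eqref{eq:sigma} into~\eqref{edef} gives
\begin{equation}\label{eq:change}
T(D;1+u/v,1+uv)=u^{\sigma(E)-d(\emptyset)}\,v^{-\sigma(E)}\,P(u,v).
\end{equation}

\section{The interlace polynomial}

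The \emph{interlace polynomial} of a delta-matroid $D$ is
\[
q(D;x)=P(x-1,1)=\sum_{A\subseteq E}(x-1)^{d(A)}.
\]
It is unchanged by twisting, since $d_{D*B}(A)=d_D(A\sd B)$. It equals $1$ when $E=\emptyset$, and summing Lemma~\ref{lem:dist} over $A$ gives
\begin{equation}\label{eq:rec}
q(D;x)=\begin{cases}
x\,q(D\ba e;x)&\text{if $e$ is a loop or a coloop,}\\
q(D\ba e;x)+q(D/e;x)&\text{otherwise.}
\end{cases}
\end{equation}
By induction, its coefficients are non-negative. Let $b(D)$ be the coefficient of $x$.

\begin{lemma}\label{lem:split}
Let $D$ be an even delta-matroid with $\emptyset\in\F$, and let $S\subseteq E$. If no feasible set has exactly one element outside $S$, then $D=(D|S)\oplus(D|(E\setminus S))$.
\end{lemma}

\begin{proof}
It suffices to show that $(F\cap S)\cup(G\setminus S)$ is feasible whenever $F$ and $G$ are. Suppose that this fails for a pair $F,G$. Among the feasible sets $H$ with $H\setminus S=G\setminus S$, choose one nearest to $F$. It differs from $F$ at some $e\in S$, so the exchange axiom gives $f\in H\sd F$ such that $H'=H\sd\{e,f\}$ is feasible. By the choice of $H$, we have $f\notin S$.

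If $G=\emptyset$, then $H'\setminus S=\{f\}$, contrary to the hypothesis. So no pair with $G=\emptyset$ fails. In other words, every feasible set meets $S$ in a feasible set, and hence in an even number of elements. But $|H\cap S|$ and $|H'\cap S|$ differ by one, so no pair fails at all.
\end{proof}

\begin{theorem}\label{thm:linear}
If $D$ is a connected even delta-matroid with $E\neq\emptyset$, then $b(D)>0$.
\end{theorem}

\begin{proof}
After twisting by a feasible set, we may assume that $\emptyset\in\F$. Each one-element restriction is then a loop, with interlace polynomial $x$. So we can choose a maximal non-empty set $S\subseteq E$ with $b(D|S)>0$.

Suppose that some feasible set has exactly one element $e$ outside $S$. Then $e$ is not a loop of $D'=D|(S\cup e)$, and it is not a coloop because $\emptyset$ is feasible. By~\eqref{eq:rec},
\[
b(D')=b(D|S)+b(D'/e)>0,
\]
contradicting maximality. Thus Lemma~\ref{lem:split} applies, and since $D$ is connected, $S=E$.
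\end{proof}

\section{Irreducibility of $T(D)$}

We use Eisenstein's criterion in the following form. Let $\pi$ be a prime element of an integral domain $\Lambda$, and let $p_0,\ldots,p_n\in\Lambda$ with $n\geq1$. If $p_n$ is a unit, $\pi\mid p_i$ for all $i<n$, and $\pi^2\nmid p_0$, then $\sum_i p_it^i$ is irreducible in $\Lambda[t]$.

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $K$ be $\mathbb{Z}$ or $\mathbb{C}$. Putting $(u,v)=(-1,1)$ in~\eqref{eq:parity} and~\eqref{eq:change} shows that the Tutte polynomial of a non-empty even delta-matroid vanishes at the origin, and so is not a unit of $K[x,y]$. If $D=D_1\oplus D_2$ with both summands non-empty, then the summands are even, and $d$ and $\sigma$ are additive over them. Hence $T(D)=T(D_1)\,T(D_2)$ is reducible.

Now let $D$ be connected, with $n\geq1$ elements. In $\Lambda=K[u,u^{-1}]$ the element $u+1$ is prime. Write
\[
P(u,v)=\sum_{i=0}^n p_i(u)\,(v-1)^i.
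\]
Then $p_n=u^{d(E)}$ is a unit of $\Lambda$. By~\eqref{eq:parity}, $u+1$ divides $p_i$ for all $i<n$. By Theorem~\ref{thm:linear}, $(u+1)^2$ does not divide $p_0=q(D;u+1)$. So $P$ is irreducible in $\Lambda[v]$ by Eisenstein's criterion.

It remains to undo the change of variables. Suppose that $T(D)=T_1T_2$ in $K[x,y]$. By~\eqref{eq:change}, the images of $T_1$ and $T_2$ in $\Lambda[v,v^{-1}]$ multiply to give $P$ times a unit. Removing powers of $v$ from them gives a factorisation of $P$ in $\Lambda[v]$. So one of the images, say that of $T_1$, has the form $cu^iv^j$ with $c$ a unit of $K$. The substitution sends the products $(x-1)^k(y-1)^l$ to the distinct monomials $u^{k+l}v^{l-k}$, and therefore $T_1=c(x-1)^k(y-1)^l$ for some $k,l\geq0$. Finally, $T(D;1,2)$ and $T(D;2,1)$ are positive: every term of~\eqref{edef} is non-negative at these points, and the terms $A=E$ and $A=\emptyset$, respectively, equal~$1$. Hence $k=l=0$, and $T_1$ is a unit.
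\end{proof}

The result for embedded graphs follows at once.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop:dict}, $D(\bG)$ is an even delta-matroid with Tutte polynomial $R(\bG;x,y)$, and it is connected exactly when $\bG$ is connected and not a join. Its ground set is non-empty, so Theorem~\ref{main2} applies.
\end{proof}

\end{document}
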